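\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\upshape(\roman*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Amat}{\mathsf{A}}
\newcommand{\Emat}{\mathsf{E}}
\newcommand{\Fmat}{\mathsf{F}}
\newcommand{\Imat}{\mathsf{I}}
\newcommand{\Jmat}{\mathsf{J}}
\newcommand{\Pmat}{\mathsf{P}}

\begin{document}
\begin{frontmatter}
\title{A computer-free proof of the uniqueness of Hoggar's scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoggar's $64$ equiangular lines in $\C^8$ give rise to a $7$-class association scheme on $256$ vertices. Gavrilyuk, Lansdown, Munemasa and Suda \cite{GLMS} showed, with the help of a computer, that this scheme is determined by its parameters. We give a short proof by hand. Reduction modulo $1+i$ identifies the lines with the vectors of a binary symplectic space. A suitable maximal totally isotropic subspace is a basis of $\C^8$, and this basis leaves only $56$ candidates for the other $56$ lines, up to one choice of sign. The argument applies to any $64$ unit vectors in $\C^8$ whose mutual inner products lie in $\{\pm\frac13,\pm\frac i3\}$.
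\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

Lines in $\C^d$ spanned by unit vectors $\varphi_1,\ldots,\varphi_m$ are \emph{equiangular} if $|\ip{\varphi_j}{\varphi_k}|$ is the same for all $j\neq k$. There can be no more than $d^2$ such lines, and Hoggar \cite{Hoggar} attained this bound for $d=8$. His lines are spanned by a set $\Phi$ of $64$ unit vectors with mutual inner products in $\frac13\mu$, where
\[
\mu=\{1,i,-1,-i\}.
\]
On the $256$ vectors of $\mu\Phi$, consider the relations
\[
R_j=\{(x,y)\mid \ip xy=i^j\},\qquad
R_{4+j}=\{(x,y)\mid \ip xy=i^j/3\}\qquad(0\le j\le3).
\]
They form a commutative association scheme $\mathcal H$, called \emph{Hoggar's scheme} in \cite{GLMS}. It is a roux scheme in the sense of Iverson and Mixon \cite{IversonMixon}, and its eigenmatrix is
\begin{equation}\label{eq:P}
\begin{bmatrix}
1 & 1 & 1 & 1 & 63 & 63 & 63 & 63\\
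1 & i & -1 & -i & 21 & 21i & -21 & -21i\\
1 & -1 & 1 & -1 & -9 & 9 & -9 & 9\\
1 & -i & -1 & i & 21 & -21i & -21 & 21i\\
1 & 1 & 1 & 1 & -1 & -1 & -1 & -1\\
1 & i & -1 & -i & -3 & -3i & 3 & 3i\\
1 & -1 & 1 & -1 & 7 & -7 & 7 & -7\\
1 & -i & -1 & i & -3 & 3i & 3 & -3i
\end{bmatrix}.
\end{equation}

Gavrilyuk, Lansdown, Munemasa and Suda \cite[Theorem 6.1]{GLMS} proved that no other scheme has this eigenmatrix. Their proof, the only one of which we are aware, has three stages. Triple regularity is established by a computer calculation with linear systems in $7^3$ unknowns. A decomposition theorem for roux schemes then reduces the problem to a local scheme on $63$ vertices. Lastly, the local scheme is classified by computer, through an enumeration of Gram matrices and a search for $56$-cliques in ten graphs on $106$ vertices. The proof in this paper needs none of these stages. It uses linear algebra and the arithmetic of $\Z[i]$ to study the following objects.

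\begin{dfn}
A \emph{Gaussian system} is a set $X$ of $64$ vectors in $\C^8$ such that $\ip xx=3$ and $\ip xy\in\mu$ for all distinct $x,y\in X$.
\end{dfn}

For example, $\sqrt3\,\Phi$ is a Gaussian system.

Several of the ideas we use have appeared before. Passing from a scheme to a spherical embedding is a standard route to uniqueness \cite{BBB,GLMS}. For Hoggar's own lines, Stacey \cite{Stacey} used the action of the Pauli group to show that a symplectic form governs which inner products are real. We have to obtain this form without a group, and do so by comparing congruent short vectors of a lattice, in the manner of Conway's characterisation of the Leech lattice \cite{Conway}. Proposition~\ref{prop:symp}(ii) is a version of the tetrahedral closure of Shult and Yanushka \cite{ShultYanushka}. The closest precedent for Lemma~\ref{lem:complete} is in Li's classification of $16$ equiangular lines in $\C^4$ \cite[Section 3]{Li}, where the lines are likewise recovered from a basis with equal positive inner products by counting candidates.

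Section~\ref{sec:background} recalls the facts we need about idempotents and moments. In Section~\ref{sec:symp} we turn a Gaussian system into a symplectic space over $\F_2$, and in Section~\ref{sec:bases} we use this space to find two bases of $\C^8$ with Gram matrix $2\Imat+\Jmat$. In Section~\ref{sec:unique} we deduce the uniqueness of Hoggar's scheme (Theorem~\ref{thm:main}). The uniqueness of the local scheme follows as a corollary.

\section{Background}\label{sec:background}

Inner products are linear in the first argument, and the \emph{norm} of a vector $v$ is $\ip vv$. The identity and all-one matrices are written $\Imat$ and $\Jmat$.

\subsection{Association schemes}

Consider a commutative association scheme on $n$ vertices, with adjacency matrices $\Amat_0,\ldots,\Amat_d$, valencies $k_0,\ldots,k_d$ and primitive idempotents $\Emat_0=\frac1n\Jmat,\Emat_1,\ldots,\Emat_d$. Its \emph{eigenmatrix} $\Pmat$ is given by $\Amat_j=\sum_r\Pmat_{rj}\Emat_r$, so that $\Pmat_{0j}=k_j$. Each $\Emat_r$ is Hermitian and positive semidefinite. If $m_r$ denotes its rank, then the orthogonality relations \cite[Section II.3]{BannaiIto} give
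\begin{equation}\label{eq:idem}
\Emat_r=\frac{m_r}{n}\sum_{j=0}^d\frac{\overline{\Pmat_{rj}}}{k_j}\Amat_j,
\qquad
\frac{n}{m_r}=\sum_{j=0}^d\frac{|\Pmat_{rj}|^2}{k_j}.
\end{equation}

\subsection{Moments}

The next lemma is the well-known $2$-design property of $d^2$ equiangular lines in $\C^d$ (see \cite{Renes}). We include its proof.

\begin{lem}\label{lem:moments}
Let $X$ be a Gaussian system and let $v\in\C^8$ have norm $N$. Then
\begin{equation}\label{eq:moments}
\sum_{x\in X}|\ip vx|^2=24N,\qquad \sum_{x\in X}|\ip vx|^4=16N^2.
\end{equation}
In particular, if $v\ne0$ and $\ip vx\in\Z[i]$ for all $x\in X$, then $N\ge\frac32$.
\end{lem}

\begin{proof}
For $k=1,2$, let $\Fmat_k$ be the Hermitian operator $w\mapsto\sum_{x\in X}\ip{w}{x^{\otimes k}}x^{\otimes k}$ on the $k$th symmetric power of $\C^8$. These spaces have dimensions $8$ and $36$. We have $\operatorname{tr}\Fmat_k=64\cdot3^k$ and $\operatorname{tr}\Fmat_k^2=64(9^k+63)$, so $(\Fmat_1-24\Imat)^2$ and $(\Fmat_2-16\Imat)^2$ have trace zero. Hence $\Fmat_1=24\Imat$ and $\Fmat_2=16\Imat$, and evaluating $\ip{\Fmat_kv^{\otimes k}}{v^{\otimes k}}$ gives \eqref{eq:moments}. If every $|\ip vx|^2$ is an integer, then the second sum is at least the first, which proves the last assertion.
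\end{proof}

\section{Constructing a symplectic space from the lines}\label{sec:symp}

Let $X$ be a Gaussian system and fix any $o\in X$. Multiplying the other vectors by elements of $\mu$ does not change $\mu X$, so we assume from now on that
\begin{equation}\label{eq:normal}
\ip xo=1\qquad(x\in X\setminus\{o\}).
\end{equation}

\begin{prop}\label{prop:symp}
The set $X$ has the structure of a $6$-dimensional vector space over $\F_2$, with addition $\oplus$, zero element $o$ and a non-degenerate alternating form $[\cdot,\cdot]$, such that for all $x,y\in X$:
\begin{enumerate}
\item $\ip xy$ is real if and only if $[x,y]=0$,
\item if $\ip xy=-1$, then $x\oplus y=o-x-y$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $L$ be the $\Z[i]$-span of $X$. Any nine vectors of $L$ have a singular Gram matrix with entries in $\Z[i]$, and so are linearly dependent over $\Z[i]$. Thus $L$ is free of rank at most $8$. Put $\pi=1+i$, so that $\Z[i]/(\pi)=\F_2$ and $(\pi^2)=(2)$, and let
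\[
M=\{v\in L\mid \ip vo\equiv0\pmod\pi\}.
\]
Since $o\notin M$, the $\F_2$-space $M/\pi L$ has dimension at most $7$.

All inner products in $X$ are congruent to $1$ modulo $\pi$. Hence $\ip vx\equiv\ip vo\pmod\pi$ for $v\in L$ and $x\in X$, and so $\ip ML\subseteq(\pi)$. We may therefore define an $\F_2$-bilinear form on $M/\pi L$ by
\[
\ip vw\equiv\pi[v,w]\pmod2\qquad(v,w\in M).
\]
It is alternating, because a rational integer divisible by $\pi$ is even. Let $V$ be the quotient of $M/\pi L$ by the radical of this form. The dimension of $V$ is even, so $|V|\le64$.

Let $Y$ be the set of vectors $v\in L$ of norm $3$ with $\ip vo\equiv1\pmod 2$, and note that $X\subseteq Y$. For $v\in Y$, let $\lambda(v)$ be the image of $v-o\in M$ in $V$. Expanding $\ip{v-o}{w-o}$ gives
\begin{equation}\label{eq:mod2}
\ip vw\equiv1+\pi[\lambda(v),\lambda(w)]\pmod2\qquad(v,w\in Y).
\end{equation}

We claim that $\lambda(v)=\lambda(w)$ implies $v=\pm w$. Indeed, \eqref{eq:mod2} then shows that $\ip vx\equiv\ip wx\pmod2$ for all $x\in X$, so both vectors $\frac12(v\pm w)$ have inner products in $\Z[i]$ with all of $X$. It also shows that $\operatorname{Re}\ip vw$ is odd, so one of these two vectors has norm $\frac12(3-|\operatorname{Re}\ip vw|)\le1$. That vector is zero by Lemma~\ref{lem:moments}, which proves the claim.

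Thus $\lambda$ is injective on $X$. As $|X|=64$, it is a bijection from $X$ to $V$, and we use it to transfer the addition and the form to $X$. Now (i) follows from \eqref{eq:mod2}, since $3\equiv\pm1\equiv1$ and $\pm i\equiv1+\pi$ modulo $2$.

For (ii), suppose that $\ip xy=-1$. Then $x,y\ne o$, and $r=o-x-y$ satisfies $\ip rr=3$ and $\ip ro=1$, so $r\in Y$. From
\[
r-o=-(x-o)-(y-o)-2o
\]
and $2o\in\pi L$ we obtain $\lambda(r)=\lambda(x)+\lambda(y)$. The claim gives $r=\pm(x\oplus y)$, and the sign is positive because $\ip ro>0$.
\end{proof}

\section{Finding positive bases}\label{sec:bases}

A \emph{Lagrangian} of $X$ is a subspace $U$ with $U=U^\perp$ with respect to $[\cdot,\cdot]$. It consists of eight vectors, whose mutual inner products are $\pm1$ by Proposition~\ref{prop:symp}(i). We call $U$ \emph{positive} if these inner products are all $1$. In that case the Gram matrix of $U$ is $2\Imat+\Jmat$, so $U$ is a basis of $\C^8$.

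\begin{prop}\label{prop:bases}
There are positive Lagrangians $U$ and $U'$ with $|U\cap U'|=4$.
\end{prop}

\begin{proof}
Choose $a\in X\setminus\{o\}$. Applying \eqref{eq:moments} to $o+a$, which has norm $8$, gives
\[
\sum_{x\in X\setminus\{o,a\}}|1+\ip ax|^2=192-2\cdot16>2\cdot62.
\]
Some term exceeds $2$, so there is $b\in X\setminus\{o,a\}$ with $\ip ab=1$. Define the \emph{type} of $x\in X$ to be the pair $(\ip xa,\ip xb)$.

We first show that exactly one vector has type $(-1,-1)$. The vector $v=o-a-b$ has norm $7$. Put $t_x=|\ip vx|^2$, so that $t_o=1$ and $t_a=t_b=9$. For any other $x\in X$, the number $\ip vx=1-\ip ax-\ip bx$ is a sum of three elements of $\mu$. Hence $t_x\in\{1,5,9\}$, and $t_x=9$ precisely when $x$ has type $(-1,-1)$. By \eqref{eq:moments},
\[
\sum_{x\in X}(t_x-1)(t_x-5)=16\cdot49-6\cdot24\cdot7+5\cdot64=3\cdot32.
\]
So $t_x=9$ for exactly three vectors: $a$, $b$ and a unique vector $e$ of type $(-1,-1)$.

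By Proposition~\ref{prop:symp}(ii) we have $\ip{a\oplus e}{b}=\ip{o-a-e}{b}=1$, so $a\oplus e\neq b$. Thus $e$ lies outside the totally isotropic subspace $W=\{o,a,b,a\oplus b\}$. Since $W^\perp/W$ has dimension $2$, there are three Lagrangians containing $W$, and any two of them meet in $W$. At least two of them therefore avoid $e$, and it suffices to show that such a Lagrangian $U$ is positive.

There are no $x,y\in U$ with
\begin{equation}\label{eq:forbidden}
\ip xy=-1,\qquad \ip{x+y}{a}=\ip{x+y}{b}=2,
\end{equation}
for otherwise $x\oplus y=o-x-y$ would be a vector of type $(-1,-1)$ in $U$. If $x\in U$ had type $(-1,1)$ or $(1,-1)$, then \eqref{eq:forbidden} would hold with $y=a$ or $y=b$, respectively. Hence every vector of $U\setminus\{o,a,b\}$ has type $(1,1)$. A pair in $U$ with inner product $-1$ would now have to avoid $o$, $a$ and $b$, and so would satisfy \eqref{eq:forbidden}. Therefore $U$ is positive.
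\end{proof}

\section{Characterising Hoggar's scheme by its eigenmatrix}\label{sec:unique}

We come to the theorem of Gavrilyuk, Lansdown, Munemasa and Suda.

\begin{thm}[{\cite[Theorem 6.1]{GLMS}}]\label{thm:main}
Up to isomorphism, $\mathcal H$ is the only association scheme whose eigenmatrix is \eqref{eq:P}.
\end{thm}

We first derive this from the corresponding statement about Gaussian systems, Theorem~\ref{thm:lines}, which is proved below. The isomorphism obtained preserves the numbering of the relations.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(\Omega,\{R_j\}_{j=0}^7)$ have eigenmatrix \eqref{eq:P}, whose rows we number from $0$. Then $|\Omega|=256$, and \eqref{eq:idem} gives $m_3=8$ and
\[
96\,\Emat_3=\sum_{j=0}^3 i^j\,(3\Amat_j+\Amat_{4+j}).
\]
Regarding this as a Gram matrix, we identify $\Omega$ with a set of $256$ distinct vectors of norm $3$ in $\C^8$, on which $R_j$ and $R_{4+j}$ are defined by the inner products $3i^j$ and $i^j$. For $j\le 3$ and $(x,y)\in R_j$, equality holds in the Cauchy--Schwarz inequality, so $x=i^jy$. Every vertex has an $R_j$-neighbour, so $\Omega$ is closed under multiplication by $\mu$. Representatives of the $64$ orbits form a Gaussian system $X$ with $\Omega=\mu X$. By Theorem~\ref{thm:lines}, a unitary map takes $\Omega$ to $\sqrt3\,\mu\Phi$. It preserves inner products, and so induces an isomorphism onto $\mathcal H$.
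\end{proof}

We return to the notation of Sections~\ref{sec:symp} and~\ref{sec:bases}. Let $U$ be a positive Lagrangian. A \emph{plane} of $U$ is a coset of a $2$-dimensional subspace, and there are $14$ planes. Given a plane $B$, a point $p\in B$ and a sign $\epsilon=\pm1$, let $z_\epsilon(B,p)$ be the unique vector $z\in\C^8$ with
\begin{equation}\label{eq:z}
\ip zu=\begin{cases}
1&\text{if $u\in U\setminus B$,}\\
\epsilon i&\text{if $u\in B\setminus\{p\}$,}\\
-\epsilon i&\text{if $u=p$.}
\end{cases}
\end{equation}

\begin{lem}\label{lem:complete}
For each positive Lagrangian $U$ there is a sign $\epsilon=\epsilon(U)$ such that
\begin{equation}\label{eq:model}
\mu X=\mu U\cup\mu\{z_\epsilon(B,p)\mid \text{$B$ a plane of $U$, $p\in B$}\}.
\end{equation}
If $U'$ is a positive Lagrangian with $|U\cap U'|=4$, then $\epsilon(U')=-\epsilon(U)$.
\end{lem}

\begin{proof}
Write $\sigma(v)=\sum_{u\in U}\ip vu$. The Gram matrix of the basis $U$ has inverse $\frac12(\Imat-\frac1{10}\Jmat)$, so
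\begin{equation}\label{eq:ip}
2\ip vw=\sum_{u\in U}\ip vu\overline{\ip wu}-\frac{\sigma(v)\overline{\sigma(w)}}{10}\qquad(v,w\in\C^8).
\end{equation}
Let $x\in X\setminus U$. Taking $v=w=x$ gives $|\sigma(x)|^2=20$. As $\sigma(x)\in\Z[i]$, some $z\in\mu x$ has $\sigma(z)=4+2\epsilon i$ with $\epsilon=\pm1$. The linear form $[x,\cdot]$ is non-zero on $U$, because $U=U^\perp$. By Proposition~\ref{prop:symp}(i), it follows that $\ip zu$ takes values $\pm i$ on some plane $B$ and values $\pm1$ on its complement. The four real values sum to $4$ and the four imaginary values sum to $2\epsilon i$, so $z=z_\epsilon(B,p)$ for some $p\in B$.

The sign $\epsilon$ does not depend on $x$, since otherwise \eqref{eq:ip} would imply that $(4+2i)^2/10\in\Z[i]$. The $56$ vectors of $X\setminus U$ span distinct lines, and there are only $14\cdot4=56$ pairs $(B,p)$. Hence every pair occurs, which proves \eqref{eq:model}.

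Now let $x\in U'\setminus U$. It has inner product $1$ with the four vectors of $U\cap U'$. The three values in \eqref{eq:z} occur four times, three times and once, so $x$ itself equals some $z_{\epsilon(U)}(B,p)$ with $B=U\setminus U'$. Consequently
\[
\sum_{x\in U'\setminus U}\ \sum_{u\in U\setminus U'}\ip xu=8\,\epsilon(U)\,i.
\]
Interchanging $U$ and $U'$ conjugates the left-hand side, so $\epsilon(U')=-\epsilon(U)$.
\end{proof}

\begin{thm}\label{thm:lines}
Let $X_1$ and $X_2$ be Gaussian systems, and let $o_1\in X_1$ and $o_2\in X_2$. Then some unitary map of $\C^8$ takes $\mu X_1$ to $\mu X_2$ and $o_1$ to $o_2$.
\end{thm}

\begin{proof}
For $k=1,2$, normalise $X_k$ as in \eqref{eq:normal} with respect to $o_k$. By Proposition~\ref{prop:bases} and Lemma~\ref{lem:complete}, $X_k$ has a positive Lagrangian $U_k$ with $\epsilon(U_k)=1$. Choose any $\F_2$-linear bijection $U_1\to U_2$. It takes $o_1$ to $o_2$ and planes to planes. Since $U_1$ and $U_2$ are bases of $\C^8$ with Gram matrix $2\Imat+\Jmat$, it extends to a unitary map. By \eqref{eq:z} and \eqref{eq:model}, this map takes $\mu X_1$ to $\mu X_2$.
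\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Because $o_1$ and $o_2$ were arbitrary, we also recover the uniqueness of the local scheme, established by computer in \cite[Theorem 6.3]{GLMS}.

\begin{cor}
Any two association schemes with eigenmatrix
\[
\begin{bmatrix}
1&6&16&24&16\\
1&3&-2&0&-2\\
1&-1&2&-4&2\\
1&-3&-2+6i&6&-2-6i\\
1&-3&-2-6i&6&-2+6i
\end{bmatrix}
\]
are isomorphic.
\end{cor}

\begin{proof}
For such a scheme, \eqref{eq:idem} gives $m_3=7$ and
\[
24\,\Emat_3+\tfrac13\Jmat=3\Amat_0-\Amat_1-i\Amat_2+\Amat_3+i\Amat_4.
\]
Take $63$ vectors in $\C^7$ with Gram matrix $24\,\Emat_3$ and append the coordinate $1/\sqrt3$ to each. Together with $o=(0,\ldots,0,\sqrt3)$ they form a Gaussian system $X$. The vertex set is thereby identified with $\{x\in\mu X\mid\ip xo=1\}$, and the relations are determined by inner products. The result follows from Theorem~\ref{thm:lines}.
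\end{proof}

\end{document}
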